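# Paths above the Diameter in Highly Connected Digraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Longest Path above Diameter asks whether a graph $G$ has a path of length at least $\operatorname{diam}(G)+k$. Fomin et al. proved that on 2-strongly-connected digraphs it is polynomial for $k\le4$ and NP-complete for $k\ge5$. They left every higher connectivity open, and asked in particular about $k=5$ on 3-strongly-connected digraphs.

We show that the problem is hard at every connectivity. For each $r$ there is a constant $c(r)$ such that it is NP-complete on $r$-strongly-connected digraphs for every fixed $k\ge c(r)$. We also give a polynomial-time algorithm for $k\le2r$, which answers the particular question affirmatively.

The hardness comes from a structural theorem. There are $r$-strongly-connected digraphs of arbitrarily large diameter in which no path exceeds the diameter by $c(r)$ and no cycle is longer than $c(r)$. There are also $r$-strongly-connected digraphs with arbitrarily distant vertices $s,t$ such that every $(s,t)$-path is a shortest path.

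## 1 Introduction

Longest Path is the problem of deciding whether a graph contains a path of a given length. A connected graph always contains a path as long as its diameter, so one may ask how hard it is to exceed this guarantee. Fomin, Golovach, Lochet, Sagunov, Simonov and Saurabh [6] introduced the following problem.

> **Longest Path above Diameter**  (parameter: $k$)
>
> **Input:** A graph or digraph $G$ and an integer $k$.
>
> **Task:** Decide whether $G$ has a path of length at least $\operatorname{diam}(G)+k$.

They showed that its complexity depends on connectivity. In general it is NP-complete for $k=1$. On 2-connected undirected graphs it is fixed-parameter tractable (FPT), because two vertices at maximum distance lie on a common cycle. On 2-strongly-connected digraphs it is polynomial for $k\le4$ and NP-complete for $k\ge5$.

They left open what happens for strong connectivity $r\ge3$. If some connectivity forced the longest path to exceed the diameter by an amount growing with the diameter, the undirected tractability would carry over to digraphs. As a first case, they asked whether $k=5$ is polynomial for $r=3$.

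**Our results.** Our first result (Theorem 1) shows that no connectivity has this effect. For every $r$ we construct $r$-strongly-connected digraphs of unbounded diameter with two properties. Every path exceeds the diameter by at most a constant, and every cycle has at most constant length. The construction also gives $r$-strongly-connected digraphs in which all paths between two far-apart vertices have the same length. None of this can happen in 3-connected undirected graphs.

Our second result (Theorem 2) concerns the algorithmic problem on $r$-strongly-connected digraphs, for every $r\ge2$.

- It is NP-complete for every fixed $k\ge c(r)$, where $c(r)=2^{O(r^3\log r)}$. So it is not FPT at any connectivity unless P = NP.
- It is polynomial for $k\le2r$. This covers $r=3$, $k=5$. For $r=2$ it recovers the optimal range $k\le4$ of [6].

For $r\ge3$ we do not determine the complexity when $2r<k<c(r)$.

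**Our approach.** The main object is a *router*, a digraph with ordered inputs and outputs. Every inner vertex is highly connected from the inputs and to the outputs. Nevertheless, the length of an input–output path is determined by its ends, and two such paths cannot cross.

We start from a planar acyclic digraph and add backward arcs that supply connectivity. A path that uses one of them becomes trapped by its own earlier part. The difficulty is to control lengths: doing so requires subdividing arcs, and the new vertices need high connectivity too. We resolve this by recursion. Inside a router we place smaller routers, each of which needs one unit of connectivity less. The missing unit comes from a single vertex outside the smaller router.

We then join routers in a two-way chain, ordered so that a path cannot turn back and later resume its progress. This proves Theorem 1. Attaching an instance of Hamiltonian Path to the middle of the chain gives hardness. For the algorithm, a counting argument gains $r$ arcs at each end of a diametral path.

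**Related work.** Thomassen [11] constructed digraphs of arbitrarily high strong connectivity that are not 2-linked. The idea of adding backward arcs that planarity makes unusable goes back to that work, which does not concern path lengths.

The 2-strongly-connected case of the path bound in Theorem 1 is due to [6]. We also follow that paper in attaching the hard instance to the middle of a long gadget, and in comparing disjoint $(s,t)$-paths with disjoint $(t,s)$-paths. Bucić, Hendrey, Mohar, Steiner and Yepremyan [4] give 2-strongly-connected 2-regular digraphs with arbitrarily long paths and no cycle longer than four.

The related Longest Detour problem asks for an $(s,t)$-path of length at least $\operatorname{dist}(s,t)+k$. Bezáková et al. [3] solved it on undirected graphs by showing that large treewidth in the relevant part of the graph forces a long detour. Theorem 1(b) shows that in digraphs even high connectivity forces no detour at all. Algorithms for classes of digraphs appear in [6, 9, 10], and Chen, Wein and Zhang [5] solved the case $k=1$ on all digraphs. Gutin and Mnich [8] survey parameterizations above a guarantee.

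Section 2 fixes notation. Section 3 constructs routers and proves Theorem 1. Section 4 proves Theorem 2, and Section 5 lists open questions.

## 2 Preliminaries

**Graphs.** Digraphs have no loops or parallel arcs. Paths and cycles are directed and simple, and their length is their number of arcs. We write $P[u,v]$ for the subpath of $P$ from $u$ to $v$, and $\circ$ for concatenation.

A digraph is *$r$-strongly-connected*, or *$r$-strong*, if it has more than $r$ vertices and stays strongly connected after the deletion of any fewer than $r$ vertices. Adding a vertex with $r$ in-neighbors and $r$ out-neighbors preserves this property.

An *$a$-fan* from a set $I$ to a vertex $v\notin I$ consists of $a$ paths from $I$ to $v$ that pairwise share only $v$. Fans from $v$ to a set are defined symmetrically.

We use three standard results.

**Proposition 1** (Menger; see [2]). *In an $r$-strong digraph there are $r$ internally disjoint paths from any vertex to any other. In any digraph there is an $a$-fan from $I$ to $v$, unless some set of fewer than $a$ vertices, not containing $v$, meets all paths from $I$ to $v$.*

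**Proposition 2** ([1]). *Whether an $n$-vertex digraph has a path of length $\ell$ can be decided in time $2^{O(\ell)}n^{O(1)}$.*

**Proposition 3** ([7]). *Directed Hamiltonian Path is NP-complete.*

## 3 Highly connected digraphs without long paths

**Theorem 1.** *For every $r\ge2$ there is a constant $c(r)=2^{O(r^3\log r)}$ such that the following hold.*

*(a) There are $r$-strong digraphs $G$ of arbitrarily large diameter in which every path has length less than $\operatorname{diam}(G)+c(r)$ and every cycle has length at most $c(r)$.*

*(b) There are $r$-strong digraphs with vertices $s,t$ at arbitrarily large distance in which every $(s,t)$-path is a shortest path.*

Throughout this section, $r\ge2$ is fixed and $N=r^2$.

### 3.1 Routers

A *box* is a digraph with *inputs* $i_1,\dots,i_N$ of in-degree zero and *outputs* $o_1,\dots,o_N$ of out-degree zero. These are its *terminals*, and the other vertices are *inner*. Each terminal has exactly one neighbor, and these $2N$ neighbors are distinct inner vertices. A *traversal* is a path from an input to an output.

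Let $p,q\in\mathbb Z^N$ and $0\le a,b\le r$. A box is an *$(a,b)$-router for $(p,q)$* if it satisfies the following.

- **(R1)** Every $(i_\alpha,o_\beta)$-path has length $q_\beta-p_\alpha$.
- **(R2)** If an $(i_\alpha,o_\beta)$-path is disjoint from an $(i_{\alpha'},o_{\beta'})$-path and $\alpha<\alpha'$, then $\beta<\beta'$.
- **(R3)** Any set of inputs can be joined to any equally large set of outputs by disjoint paths.
- **(R4)** Every inner vertex has an $a$-fan from any $a$ inputs and a $b$-fan to any $b$ outputs.
- **(R5)** There are disjoint sets $T,T'$ of $r$ inner vertices each, such that all arcs from $T$ to $T'$ are present and no traversal uses any of them.

We call $\min q-\max p$ the *gap* and $\max q-\min p$ the *span*.

**Lemma 1.** *For all $0\le a,b\le r$ there is $h(a,b)=2^{O(r^3\log r)}$ such that an $(a,b)$-router exists for every $(p,q)$ with gap at least $h(a,b)$. Its number of inner vertices is at most $2^{O(r\log r)}$ times the span.*

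*Proof.* We use induction on $a+b$. Let $h'$ be the larger of $h(a-1,b)$ and $h(a,b-1)$, ignoring undefined terms, with $h'=0$ if $a=b=0$. Put

$$\omega=h'+r,\quad M=2r+1,\quad \nu=r+N,\quad W=\omega M^{\nu},\quad \Lambda=(2\nu+1)W,$$

and let $h(a,b)=\Lambda+1$. After shifting $p$ and $q$ by a common amount, we may assume $\max p=0$. Then $\min q>\Lambda$.

**Lanes and blocks.** Take paths $L_0,\dots,L_\nu$, called *lanes*, with $\Lambda$ vertices each. Draw the $y$-th vertex of $L_j$ at the point $(j,y)$ and call $y$ its *height*. The lanes $L_1,\dots,L_r$ are *auxiliary*, and $L_{r+1},\dots,L_\nu$ are *main*.

Cut $L_j$ into consecutive subpaths of $\omega M^j$ vertices, called *blocks*. We write $\operatorname{first}(B)$ and $\operatorname{last}(B)$ for the ends of a block $B$. For $j\ge1$, the heights of a block $B$ of $L_j$ are shared out among $M$ blocks of $L_{j-1}$. We denote these by $B_1,\dots,B_M$, from bottom to top. Thus the height ranges of any two blocks are nested or disjoint.

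**Levels.** On each main lane $L_{r+\alpha}$, subdivide the arc leaving its $r$-th vertex $-p_\alpha$ times. Subdivide the arc entering its $r$-th vertex from the top $q_\alpha-1-\Lambda$ times. The new vertices join the block containing the subdivided arc and are drawn on that arc.

Give the vertices of this lane the consecutive *levels* $p_\alpha+1,\dots,q_\alpha-1$. Apart from the new vertices, only the $r$ bottom and $r$ top vertices can have a level different from their height. On all other lanes, level equals height.

**Further arcs.** We add four kinds of arcs.

1. For each $\alpha$, an arc from $i_\alpha$ to the bottom of $L_{r+\alpha}$, and an arc from the top of $L_{r+\alpha}$ to $o_\alpha$.
2. *Shift arcs.* For $1\le g\le\nu$ and $2\le j\le\nu$, an arc from $(j,gW)$ to $(j-1,gW+1)$. For $\nu<g\le2\nu$ and $1\le j<\nu$, an arc from $(j,gW)$ to $(j+1,gW+1)$.
3. *Outer arcs.* All arcs from the tops of the auxiliary lanes to $L_0$, and all arcs from $L_0$ to the bottoms of the auxiliary lanes.
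4. *Back arcs.* In each block of $L_1,\dots,L_\nu$, all arcs from a later vertex to an earlier one.

**Smaller routers.** To *glue* a router from a list $x_1,\dots,x_r$ to a list $y_1,\dots,y_r$, we identify the inputs with indices $(\gamma-1)r+1,\dots,\gamma r$ with $x_\gamma$. We identify the outputs with those indices with $y_\gamma$. The vectors $p,q$ of the glued router are the levels of the vertices with which its terminals are identified.

For each block $B$ of $L_1,\dots,L_\nu$, we do the following.

- If $b\ge1$, glue an $(a,b-1)$-router from the first $r$ vertices of $B$ to $\operatorname{first}(B_2),\dots,\operatorname{first}(B_{r+1})$. This is the *exit router* of $B$. Add an arc from each of its inner vertices to $\operatorname{first}(B)$.
- If $a\ge1$, glue an $(a-1,b)$-router from $\operatorname{last}(B_{r+1}),\dots,\operatorname{last}(B_{2r})$ to the last $r$ vertices of $B$. This is the *entry router* of $B$. Add an arc from $\operatorname{last}(B)$ to each of its inner vertices.

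All lists run from bottom to top. Since $B_1$ and $B_M$ are not used, each gap is at least $\omega-r+1>h'$. So these routers exist by induction. Call the resulting box $R$.

**Steps.** Remove the terminals from a traversal of $R$ and cut it at every lane vertex. We call the pieces *steps*. Each step has one of three types.

- An *ascent* is a lane arc, a shift arc, or a traversal of an exit or entry router.
- An *inner descent* goes from a vertex of a block $B$ to an earlier vertex of $B$. It is a back arc, or a passage from $\operatorname{last}(B)$ through the entry router, or a passage through the exit router to $\operatorname{first}(B)$.
- An *outer descent* is an outer arc.

By (R1) for the smaller routers, the length of an ascent is the difference of the levels of its ends.

Draw each ascent as the straight segment between its ends. This segment rises strictly. Two different ascents, taken from one traversal or from two disjoint traversals, meet in the drawing only at a common end. For two traversals of the same smaller router, this follows from (R2). The exit router of a block lies below its entry router on both lanes involved. Routers of different blocks of one lane occupy disjoint height ranges, and shift arcs lie between these ranges.

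A sequence of consecutive ascents is therefore drawn as a rising curve. Such a curve can reach $L_j$ from the right only at the first vertex of a block. It can leave $L_j$ to the right only from the last vertex of a block. Hence:

> $(*)$ Let $P$ be a sequence of consecutive ascents and $B$ a block of $L_j$. Over the heights common to $P$ and $B$, the curve $P$ is either always strictly right of $L_j$ or never.

In particular, suppose both ends of an inner descent lie off $P$, at heights covered by $P$. Then they lie on the same side of $P$.

**Claim 1.** *Every step of a traversal of $R$ is an ascent.*

*Proof of Claim 1.* Suppose a traversal has a descent, and let the first one go from $u$ to $v$. The steps before it form a rising curve $P$ from the bottom of a main lane to $u$. The rest of the traversal, from $v$ on, avoids $P$.

We exhibit a region $U$ that contains $v$, that later steps cannot leave, and that contains no top of a main lane. This is a contradiction.

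**Case 1: the descent is outer.** Then $u$ lies on $L_0$ or is the top of an auxiliary lane. Let $U$ be the set of points strictly left of $P$, with abscissa at least $0$ and height at most that of $u$.

The bottoms of the auxiliary lanes lie in $U$. If $u$ is at the top height, so do all vertices of $L_0$ that are not on $P$. Thus $v\in U$. Likewise, a later outer arc that starts in $U$ ends in $U$. Indeed, if it starts at the top of a lane, then $u$ is at the top height.

Inner descents stay in $U$ by $(*)$. An ascent cannot cross $P$, so it could leave $U$ only by rising above $u$. This is impossible if $u$ is at the top height. It is also impossible if $u\in L_0$, since then $U$ has no point at the height of $u$.

Finally, any top vertex in $U$ lies left of $u$, so it is not on a main lane.

**Case 2: the descent is inner.** Let $u$ and $v$ lie in a block $B$ of $L_j$. Let $U$ be the set of points strictly right of $P$, with abscissa at most $j$ and height between those of $\operatorname{first}(B)$ and $u$, inclusive.

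Since $P$ meets $B$ at $u$, property $(*)$ gives $v\in U$. The region $U$ has no point at the height of $u$. It therefore contains neither $\operatorname{last}(B)$ nor any top vertex. It also contains no vertex of $L_0$, so no outer arc starts in $U$.

An ascent starting in $U$ cannot cross $P$. It cannot move right of $L_j$, since it would have to start at $\operatorname{last}(B)$. Hence it cannot reach the height of $u$, and it stays in $U$.

An inner descent starting in $U$ belongs to a block of some $L_{j'}$ with $j'\le j$. The height range of this block meets that of $B$, and so is contained in it. By $(*)$, the descent ends in $U$. ∎

Claim 1 gives (R1), because the lengths of the ascents telescope. It gives (R2), because disjoint traversals are drawn as disjoint rising curves. It also gives (R5), with $T$ the tops of the auxiliary lanes and $T'$ any $r$ vertices of $L_0$.

Property (R3) follows from the next claim.

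**Claim 2.** *The bottoms of any $m$ of the lanes $L_1,\dots,L_\nu$ can be joined to the tops of any $m$ of them by disjoint paths.*

*Proof of Claim 2.* Let the two sets of lane indices be $x_1<\dots<x_m$ and $y_1<\dots<y_m$. Use only lane arcs and shift arcs. Keep the $\gamma$-th path on lane $\max\{\gamma,x_\gamma-g\}$ after the $g$-th round of left shifts. Keep it on lane $\min\{y_\gamma,\gamma+g\}$ after the $g$-th round of right shifts. Both expressions are strictly increasing in $\gamma$, so the paths are disjoint. ∎

**Claim 3.** *$R$ satisfies (R4).*

*Proof of Claim 3.* Reversing all arcs gives the same construction upside down, with $a$ and $b$ exchanged. So it suffices to treat fans from the inputs, with $a\ge1$.

Fix a set $I$ of $a$ inputs and a set $S$ of fewer than $a$ vertices. Call a vertex *good* if it lies in $S$ or is reachable from $I\setminus S$ in $R-S$. By Proposition 1, it suffices to show that all inner vertices are good. We repeatedly use that a vertex with a fan of more than $|S|$ paths from good vertices is good.

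By Claim 2, there are $a$ disjoint paths from $I$ to tops of auxiliary lanes. One of them avoids $S$, so the outer arcs show that all of $L_0$ is good.

Now assume that $L_{j-1}$ is good, and let $B$ be a block of $L_j$. Each of the last $r$ vertices of $B$ is identified with $r$ outputs of the entry router. By (R3) for that router, it has an $r$-fan from $\operatorname{last}(B_{r+1}),\dots,\operatorname{last}(B_{2r})$, so it is good. Every earlier vertex of $B$ receives back arcs from these $r$ vertices, so it is good too.

An inner vertex of the exit router has an $a$-fan from the first $r$ vertices of $B$, by (R4) for that router. Hence it is good.

It remains to consider an inner vertex $v$ of the entry router. If $\operatorname{last}(B)\notin S$, the arc from $\operatorname{last}(B)$ shows that $v$ is good. Otherwise, (R4) for the entry router gives an $(a-1)$-fan from $L_{j-1}$ to $v$ that avoids $\operatorname{last}(B)$. At most $a-2$ other vertices lie in $S$, so $v$ is again good. ∎

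It remains to bound the parameters. We have $h(a,b)\le 2^{O(r^2\log r)}(h'+r)$, and the recursion has depth at most $2r$. This gives the bound on $h(a,b)$.

Each lane has fewer vertices than the span of $R$. The span of a smaller router is at most the number of vertices of its block. So if smaller routers have at most $\sigma$ inner vertices per unit of span, then $R$ has at most $(\nu+1)(1+2\sigma)$. Over the whole recursion this is $2^{O(r\log r)}$. ∎

### 3.2 Chains of routers

Let $h=h(r,r)$. Fix an $(r,r)$-router $X$ with all $p_\alpha=0$ and all $q_\beta=h+1$. Each traversal of $X$ has exactly $h$ inner vertices. Let $n_0\ge h$ be the number of inner vertices of $X$, and put

$$c(r)=4n_0.$$

Terminals with indices $1,\dots,r$ are *left*, and those with indices $r+1,\dots,2r$ are *right*.

The *chain* of boxes $X_1,\dots,X_m$ is built from their inner vertices and the arcs between them. We call the boxes its *links*. For $1\le\gamma\le2r$, add an arc from the neighbor of output $\gamma$ of $X_i$ to the neighbor of input $2r+1-\gamma$ of an adjacent link. That link is $X_{i-1}$ if the output is left and $X_{i+1}$ if it is right, provided it exists.

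Thus each link is joined to the previous one by its left terminals, and to the next one by its right terminals. Every connection reverses the order of the indices.

A *visit* of a path is a maximal subpath inside one link. Each visit other than the first and last is the interior of a traversal. Such a visit is a *forward pass* if it goes from left to right, a *backward pass* if it goes from right to left, and a *turn* otherwise.

**Lemma 2.** *Consider a chain whose links satisfy (R2). Every cycle, and every path without passes, lies in two consecutive links. In any other path, the passes all have the same direction and are consecutive visits. The part before the first pass lies in the link of that pass and the link from which it is entered. The symmetric statement holds for the part after the last pass.*

*Proof.* By (R2), no link contains a forward pass and a backward pass that are disjoint. A cycle meeting three consecutive links would have both in the middle one. Also, a sequence of turns alternates between two adjacent links. So it only remains to show that successive passes have the same direction and no turns between them.

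By symmetry, let $\pi$ be a forward pass in $X_i$, and let $\pi'$ be the next pass. It cannot be a backward pass in $X_i$, so it is a forward pass in $X_{i+1}$.

Suppose there are turns between them. The first is a left-to-left turn $\tau_1$ in $X_{i+1}$, and the last is a right-to-right turn $\tau_2$ in $X_i$. In $X_i$, the pass $\pi$ has a smaller input than $\tau_2$. By (R2), it also has a smaller output.

The connection reverses order, so $\pi'$ enters $X_{i+1}$ at a smaller input than $\tau_1$. By (R2), it leaves at a smaller output. But $\pi'$ leaves on the right and $\tau_1$ leaves on the left, a contradiction. ∎

*Proof of Theorem 1.* Let $C_m$ be the chain of $m\ge3$ copies of $X$. By (R4), a vertex of a link has an $r$-fan to the outputs facing an adjacent link. Every vertex of that link has an $r$-fan from the corresponding inputs. Together these fans give $r$ internally disjoint paths between the two vertices. Every link has at least $r$ vertices, so $C_m$ is $r$-strong.

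A path from $X_1$ to $X_m$ makes a pass in each of the other links. Hence

$$\operatorname{diam}(C_m)>(m-2)h.$$

By Lemma 2, any path has at most $m-2$ passes and at most $4n_0$ vertices outside them. So

$$\text{every path of } C_m \text{ has length less than } (m-2)h+4n_0. \tag{1}$$

Every cycle has at most $2n_0$ vertices. This proves (a).

For (b), add a vertex $s$ with arcs to the neighbors of the left inputs of $X_1$. Add a vertex $t$ with arcs from the neighbors of the right outputs of $X_m$. Give $s$ any $r$ in-neighbors and $t$ any $r$ out-neighbors in $C_m$. The resulting digraph is $r$-strong.

An $(s,t)$-path corresponds to a path of $C_{m+2}$ with exactly one vertex in each end link. By Lemma 2, its interior consists of $m$ passes. Its length is therefore $mh+1$. ∎

## 4 Longest Path above Diameter

**Theorem 2.** *Let $r\ge2$. On $r$-strong digraphs, Longest Path above Diameter can be solved in polynomial time for $k\le2r$. It is NP-complete for every fixed $k\ge c(r)$.*

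We prove the two parts in turn.

### 4.1 Algorithm for $k\le2r$

**Lemma 3.** *There is a computable function $d_0$ such that every $r$-strong digraph $G$ with $r\ge2$ and $\operatorname{diam}(G)\ge d_0(r)$ has a path of length at least $\operatorname{diam}(G)+2r$.*

The algorithm follows at once. If the diameter is at least $d_0(r)$, answer yes. Otherwise apply Proposition 2 with a length less than $d_0(r)+2r$.

*Proof of Lemma 3.* Put $d=\operatorname{diam}(G)$, and suppose that all paths are shorter than $d+2r$. A quantity is *bounded* if it is at most a computable function of $r$. We take $d_0(r)$ large compared with the bounded quantities that arise below.

Choose $s,t$ with $\operatorname{dist}(s,t)=d$. Let $P_1,\dots,P_r$ be internally disjoint $(s,t)$-paths, and let $Q_1,\dots,Q_r$ be internally disjoint $(t,s)$-paths. The *depth* of a vertex $v$ on $P_i$ is the length of $P_i[v,t]$. If this depth is $x$, then $P_i[s,v]$ has length at least $d-x$.

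Let $x_m=2r(2^m-1)$.

**Claim 4.** *If $x_m<d$, then every vertex $v$ of $P_j$ with $\operatorname{dist}(t,v)\le m$ has depth at most $x_m$.*

*Proof of Claim 4.* We use induction on $m$, the case $m=0$ being trivial. Let $v$ have depth $y>x_{m-1}$ on $P_j$, and let $Q$ be a shortest $(t,v)$-path. By induction, every other vertex of $Q$ that lies on some $P_i$ has depth at most $x_{m-1}$. In particular, none of them is $s$.

Take $i\ne j$, and let $z$ be the deepest vertex of $Q-v$ on $P_i$. Follow $P_i$ from its second vertex to $z$, then $Q$ to $v$, then $P_j$ to its vertex of depth $x_{m-1}+1$. This is a path of length at least $d+y-2x_{m-1}-1$. Hence $y\le2x_{m-1}+2r=x_m$. ∎

Call a vertex *near $t$* if its distance from $t$ is bounded, and *near $s$* if its distance to $s$ is bounded. By Claim 4, vertices of $P_i$ near $t$ have bounded depth. Symmetrically, vertices of $P_i$ near $s$ lie in a bounded initial part of $P_i$. Claim 4 also shows that no vertex is near both, since $s$ has depth at least $d$.

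Number the vertices of $Q_j$ as $q_{j,0}=t,\ q_{j,1},\ q_{j,2},\dots$

**Claim 5.** *For bounded $m$ and every $i$, the path $P_i$ contains a vertex $q_{1,m'}$ with $m<m'\le m+x_m+2r$.*

*Proof of Claim 5.* Let $z$ be the deepest vertex of $P_i$ among $q_{1,0},\dots,q_{1,m}$. Its depth is at most $x_m$. If the claim failed, then $P_i[s,z]\circ Q_1[z,q_{1,m+x_m+2r}]$ would be a path of length at least $d+2r$. ∎

A *tail* on $P_i$ is a path with the following properties:

- it starts at a vertex $z$ of $P_i$ that is near $t$;
- it meets $P_i[s,z]$ only in $z$;
- its length is at least $\operatorname{depth}(z)+r$.

A tail is shorter than $\operatorname{depth}(z)+2r$, so all its vertices are near $t$.

**Claim 6.** *Some $P_i$ has a tail.*

*Proof of Claim 6.* Suppose not. For each $j$, the path $Q_j[t,q_{j,r}]$ is not a tail on any $P_i$. So each $P_i$ contains one of $q_{j,1},\dots,q_{j,r}$. These $r$ vertices therefore lie on distinct paths $P_i$.

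Let $1\le m<r$. Follow $Q_j$ from $t$ to $q_{j,m}$. Then follow the path $P_i$ containing $q_{j,m}$ to its vertex of depth $1$. The result has length $m+\operatorname{depth}(q_{j,m})-1$, and it meets the path $P_{i'}$ containing $q_{j,r}$ only in $t$. It is not a tail, so

$$\operatorname{depth}(q_{j,m})\le r-m.$$

Thus the $r(r-1)$ distinct vertices $q_{j,m}$ with $1\le m<r$ occupy all vertices of depths $1,\dots,r-1$. It follows that $q_{1,r}$ has depth at least $r$, while $q_{1,r-1}$ has depth $1$.

Start at $q_{1,r-1}$, move to $q_{1,r}$, and continue to $t$ along the path $P_{i'}$ containing $q_{1,r}$. This has length at least $1+r$, so it is a tail, a contradiction. ∎

Let $E_t$ be a tail on $P_j$, starting at a vertex $z_t$ of depth $y_t$.

Applying Claim 6 to the reversed digraph gives a path $E_s$ whose vertices are all near $s$. It ends at a vertex $z_s$ of some $P_i$ and meets $P_i[z_s,t]$ only in $z_s$. Its length is at least $y_s+r$, where $y_s$ is the length of $P_i[s,z_s]$. The paths $E_s$ and $E_t$ are disjoint.

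We now find a $(z_s,z_t)$-path $D$ that meets $E_s\cup E_t$ only in its ends. If $i=j$, take $D=P_i[z_s,z_t]$.

Otherwise, let $x$ be the largest depth of a vertex of $E_t$ on any of $P_1,\dots,P_r$. Let $Z$ consist of $V(E_t)$ and all vertices of depth at most $x$. The size of $Z$ is bounded.

Applying Claim 5 alternately to $P_i$ and $P_j$ gives $|Z|+1$ disjoint paths from $P_i$ to $P_j$, all within a bounded initial part of $Q_1$. One of them avoids $Z$. It contains a path $C$ from some $u\in P_i$ to some $v\in P_j$ with no internal vertex on $P_i\cup P_j$. Put

$$D=P_i[z_s,u]\circ C\circ P_j[v,z_t].$$

This is well defined, because $u$ and $v$ have bounded depths greater than $x$. The first piece meets $E_s$ only in $z_s$, and it avoids $E_t$ by depth. The other two pieces are near $t$, so they avoid $E_s$. They meet $E_t$ only in $z_t$, by the choice of $C$ and the definition of a tail.

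Since $\operatorname{dist}(s,t)=d$, the length of $D$ is at least $d-y_s-y_t$. So $E_s\circ D\circ E_t$ is a path of length at least $d+2r$, a contradiction. ∎

### 4.2 NP-hardness

**Lemma 4.** *For fixed $r\ge2$ and $k\ge c(r)$, Longest Path above Diameter is NP-complete on $r$-strong digraphs.*

*Proof.* Membership in NP is clear. We reduce from Directed Hamiltonian Path, using the constants $h$ and $n_0$ of Section 3.2.

Let $F$ be a nonempty digraph. Put $K=11n_0+k$ and $g=K+2(r+1)$. Form a digraph $H$ from copies $F_1,\dots,F_g$ of $F$ and new vertices $z_1,\dots,z_{g-1}$. Add all arcs from $F_i$ to $z_i$ and from $z_i$ to $F_{i+1}$. Let $n'=|V(H)|$.

**Claim 7.** *If $F$ has a Hamiltonian path, then so does $H$. Otherwise, any family of at most $r+1$ disjoint paths in $H$ misses at least $K$ vertices.*

*Proof of Claim 7.* The first statement is immediate. For the second, at least $K$ copies of $F$ contain no end of the given paths. Such a copy can be entered through at most one vertex. So it is met in at most one subpath, and one of its vertices is missed. ∎

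Put

$$\ell=\left\lfloor\frac{n'-4n_0-1-k}{h}\right\rfloor\ge1.$$

Take the chain $C_{2\ell+1}$, and let $T,T'$ be the sets given by (R5) in its middle link. Obtain $G$ by adding $H$, all arcs from $T$ to $H$, and all arcs from $H$ to $T'$. Then $G$ is $r$-strong and can be built in polynomial time.

Regard $H$ as part of the middle link. No traversal of this enlarged link meets $H$. Otherwise, replacing each excursion through $H$ by an arc from $T$ to $T'$ would contradict (R5). So (R1) and (R2) still hold, Lemma 2 applies to $G$, and every pass avoids $H$.

As before, a path between the end links has $2\ell-1$ passes. Every vertex of $H$ has an in-neighbor and an out-neighbor in the chain. Together with (1), this gives

$$(2\ell-1)h<\operatorname{diam}(G)\le(2\ell-1)h+4n_0+1. \tag{2}$$

Suppose $F$ has a Hamiltonian path. Take a path of $C_{2\ell+1}$ from the first link to a vertex of $T$, and append a Hamiltonian path of $H$. The first part has at least $\ell-1$ passes. By the choice of $\ell$ and (2), the total length is at least

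$$(\ell-1)h+n'\ \ge\ (2\ell-1)h+4n_0+1+k\ \ge\ \operatorname{diam}(G)+k.$$

Now suppose $F$ has no Hamiltonian path, and let $P$ be a path of $G$. If $P$ avoids $H$, then (1), (2) and $k\ge4n_0$ show that it is shorter than $\operatorname{diam}(G)+k$.

Otherwise, $P$ meets $H$ in at most $r+1$ subpaths, because each entry into $H$ uses a different vertex of $T$. By Claim 7, $P$ has at most $n'-K$ vertices in $H$.

If $P$ has passes, then its vertices in $H$ come before the first pass or after the last one. By Lemma 2, its passes then all lie in the middle link or on one side of it. So there are at most $\ell$ of them. In any case, $P$ has at most $4n_0$ vertices outside $H$ and the passes.

Using $n'<(\ell+1)h+4n_0+1+k$ and $h\le n_0$, the length of $P$ is less than

$$\ell h+4n_0+n'-K\ <\ (2\ell-1)h+k+(2h+8n_0+1-K)\ <\ \operatorname{diam}(G)+k.$$

Thus $(G,k)$ is a yes-instance exactly when $F$ has a Hamiltonian path. ∎

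Lemmas 3 and 4 together prove Theorem 2.

## 5 Conclusion

At every strong connectivity $r\ge2$, Longest Path above Diameter has a polynomial range and an NP-complete range of $k$. The polynomial range grows with $r$, but no connectivity restores the tractability seen in 2-connected undirected graphs.

Let $\tau(r)$ be the largest $k$ such that all $r$-strong digraphs of sufficiently large diameter have a path of length $\operatorname{diam}(G)+k$. We proved

$$2r\le\tau(r)<2^{O(r^3\log r)},$$

and [6] gives $\tau(2)=4$. Is $\tau(r)$ bounded by a polynomial? Is the problem NP-complete for every $k>\tau(r)$, as it is for $r=2$? The first undecided case is $r=3$, $k=7$.

Our routers have very unbalanced in- and out-degrees. It would be interesting to know whether Theorem 1 can hold for Eulerian or regular digraphs.
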